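\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\phi}{\varphi}
\newcommand{\Linf}{\mathrm{L}_{\infty\omega}}
\newcommand{\TC}{\mathrm{FO(TC)}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\qr}{qr}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sel}{Sel}

\begin{document}

\title[Homomorphism preservation for infinitary logics]{Homomorphism Preservation Theorems for Infinitary Logics: Rank, Variables and Alternation}
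\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rossman proved that negation can be removed from a first-order sentence preserved under homomorphisms without increasing its quantifier rank. Feder and Vardi proved a homomorphism preservation theorem for the existential fragment of finite-variable infinitary logic, in which only atoms are negated.

We show that, over arbitrary structures, the equirank theorem holds for all of $\Linf$, at every ordinal rank. Moreover, if the given sentence has $k$ variables and alternation depth $d\geq 2$, then $(d-1)k$ variables suffice for its existential positive equivalent. This gives finite-variable preservation theorems for stratified Datalog and for transitive closure logic. Over finite structures, we extend the theorem of Feder and Vardi from the level $\Sigma_1$ to the level $\Pi_3$, with no increase in the number of variables.
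\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary}
This paper is about resource-sensitive homomorphism preservation for logics that combine recursion with nested negation.

Abramsky and Reggio \cite{AR} derive equi-resource preservation theorems from the existence of \emph{extendable covers}, which are saturated extensions that retract onto the given structure. Their axioms apply to finite quantifier rank. They fail for the pebbling comonad \cite{ADW}, which measures the number of variables. For recursive queries this is the resource that matters, since unfolding a recursion produces infinite rank but only finitely many variables.

We prove an elimination theorem for a strong form of extendable cover. On such a cover, every infinitary formula is equivalent to a Boolean combination of existential positive formulas. The elimination never increases the rank. It adds variables once for each quantifier alternation, however many quantifiers occur between two alternations. Our preservation theorems over arbitrary structures follow from this.

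\subsection{Extended discussion}
Call a sentence \emph{preserved under homomorphisms} if every structure that receives a homomorphism from one of its models is again a model. Existential positive sentences have this property. A homomorphism preservation theorem for a logic says that, up to equivalence, there are no others.

For first-order logic the situation is well understood. Rossman \cite{R08} proved that the rank need not increase over arbitrary structures, and that preservation also holds over finite structures. Paine \cite{Paine} obtained a partial result for rank and variables together. More recently, Rossman \cite{R25} showed that neither resource need increase in the finite. That proof studies minimal models, which an infinitary sentence may lack: no non-bipartite graph is minimal in the homomorphism order. Recent work also treats graded modal logic \cite{WC}, the fluted fragment \cite{Ding} and semiring semantics \cite{BDGP}.

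Less is known in the presence of recursion. Preservation theorems for $\mathrm{L}_{\omega_1\omega}$ go back to L\'opez-Escobar and Makkai \cite{LE,Makkai}, but they do not bound the number of variables. Feder and Vardi \cite{FV} removed negated atoms and inequalities from Datalog and from existential finite-variable infinitary logic. In the other direction, Dawar and Kreutzer \cite{DK} found sentences of least fixed-point logic that are preserved under homomorphisms but are not expressible in Datalog.

Our main result allows negation and recursion to be nested. The alternation hierarchy $\Sigma_d,\Pi_d$ is defined in Section~\ref{s:logic}.

\begin{theorem}\label{t:main}
Let $\phi$ be a sentence of $\Linf$ in a relational vocabulary that is preserved under homomorphisms. Then $\phi$ is equivalent to an existential positive sentence $\psi$ of $\Linf$ with $\qr(\psi)\leq\qr(\phi)$.

If $\phi$ has $k$ variables and alternation depth at most $d$, then $\psi$ can be chosen to have, in addition, at most $k\cdot\max(1,d-1)$ variables.
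\end{theorem}

For finite rank and a finite vocabulary, the first assertion is Rossman's equirank theorem. The second applies to two standard recursive query languages.

\begin{corollary}\label{c:main}
Every sentence of stratified Datalog, or of first-order logic with transitive closure, that is preserved under homomorphisms is equivalent to an existential positive infinitary sentence with finitely many variables.
\end{corollary}

For transitive closure logic we also bound the pathwidth (Theorem~\ref{t:tc}). These statements assume preservation between arbitrary structures. When preservation is assumed only between finite structures, we prove the following.

\begin{theorem}\label{t:finite}
Let $\phi$ be a $\Pi_3$ sentence of $\Linf$ with $k$ variables, in a finite relational vocabulary. If $\phi$ is preserved under homomorphisms between finite structures, then it is equivalent over finite structures to an existential positive infinitary sentence with $k$ variables.
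\end{theorem}

This covers, in particular, all Boolean combinations of Datalog programs with two strata.

Section~\ref{s:logic} fixes the logics and Section~\ref{s:covers} constructs the covers. In Section~\ref{s:hpt} we state the elimination theorem and deduce the preservation theorems. Section~\ref{s:limit} shows that the dependence on $d$ in the elimination theorem has the right order. The elimination theorem is proved in Section~\ref{s:proof}, and Theorem~\ref{t:finite} in Section~\ref{s:finite}.

We end the introduction with two comments on the method and its scope.
\begin{description}[leftmargin=1em,itemsep=4pt]
\item[From covers to elimination] Extendable covers are due to Rossman \cite{R08} and were axiomatised in \cite{AR}. There they serve to win a game one round at a time. We use them to realise a whole infinite block of existential quantifiers at once. The resulting elimination is in the tradition of model companions for classes with forbidden substructures \cite{CSS}.

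\item[What remains open] The natural goal is a finite-variable preservation theorem with no bound on alternation, which would cover least fixed-point logic. We do not reach it, and Proposition~\ref{p:limit} shows that our elimination theorem does not extend that far. Over finite structures we do not settle the level $\Sigma_3$.
\end{description}

\section{Logic fragments and their resources}\label{s:logic}

Vocabularies consist of relation symbols of finite positive arity, and structures are non-empty. We write $A\to B$ if there is a homomorphism from $A$ to $B$.

\subsection{Rank, width and alternation}
Formulas of $\Linf$ are built from atomic formulas, including equalities, using $\neg$, $\exists$, and conjunctions and disjunctions of arbitrary sets. Every formula has finitely many free variables. We read $\forall$ as $\neg\exists\neg$, and write $\top$ and $\bot$ for the empty conjunction and disjunction. \emph{Boolean combinations may be infinitary throughout.}

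The \emph{quantifier rank} $\qr(\phi)$ is an ordinal. It is $0$ on atoms, takes suprema at connectives, and increases by one at a quantifier. The \emph{width} $\wid(\phi)$ is the supremum of the numbers of free variables of the subformulas of $\phi$. A sentence with $k$ variables has width at most $k$. Conversely, a sentence of width at most $k$ can be written with $k$ variables by deleting vacuous quantifiers and renaming bound variables. We therefore work with width.

\begin{definition}
Let $\Sigma_0$ be the class of quantifier-free formulas. Let $\Pi_d$ consist of the negations of $\Sigma_d$ formulas, and let $\Sigma_{d+1}$ be the closure of $\Sigma_d\cup\Pi_d$ under $\bigwedge$, $\bigvee$ and $\exists$. A formula has \emph{alternation depth at most $d$} if it is a Boolean combination of $\Sigma_d$ formulas.
\end{definition}

\begin{example}\label{e:datalog}
A relation defined by a Datalog program is the union of its finite stages. The stages are defined by existential formulas of bounded width \cite{KV}. Applying this to one stratum at a time shows that a stratified program with $d$ strata defines a $\Sigma_d$ formula of finite width. Negated atoms and inequalities are allowed in the first stratum.

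Similarly, the transitive closure of $\theta(\bar z,\bar z')$ is the disjunction, over $n$, of formulas asserting the existence of a $\theta$-path of length $n$. These are built from $\theta$ and equalities by $\wedge$ and $\exists$, and can be written with bounded width. So every formula of transitive closure logic $\TC$ is equivalent to one of finite width and finite alternation depth.
\end{example}

\subsection{Primitive formulas}
A formula is \emph{existential positive} if it contains no negation. It is \emph{primitive} if it contains neither negation nor disjunction. Existential positive formulas are preserved by homomorphisms. A primitive sentence holds in $A\times B$ if, and only if, it holds in both $A$ and $B$.

Suppose $\phi$ is built from certain formulas, its \emph{leaves}, by $\bigwedge$, $\bigvee$ and $\exists$. Its set of \emph{selections} is defined by $\Sel(\theta)=\{\theta\}$ for a leaf $\theta$, and by
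\begin{gather*}
\Sel\Big(\bigvee_i\phi_i\Big)=\bigcup_i\Sel(\phi_i),\qquad
\Sel\Big(\bigwedge_i\phi_i\Big)=\Big\{\bigwedge_i\chi_i \;\Big|\; \chi_i\in\Sel(\phi_i)\Big\},\\
\Sel(\exists y\,\phi)=\{\exists y\,\chi\mid\chi\in\Sel(\phi)\}.
\end{gather*}
The next lemma follows by induction, using the axiom of choice at conjunctions.

\begin{lemma}\label{l:sel}
The formula $\phi$ is equivalent to $\bigvee\Sel(\phi)$. Passing to a selection increases neither rank nor width, and introduces no free variables.
\end{lemma}

In particular, with atoms as leaves, an existential positive formula is a disjunction of primitive formulas of no greater rank or width.

\section{Extendable covers}\label{s:covers}

\subsection{Adjoining a solution}
A \emph{diagram} over $\bar x=(x_1,\dots,x_m)$ consists of a set $V$ of variables containing $\bar x$ and a set $\Delta$ of atomic formulas in these variables. Its \emph{size} is $|V|$. Given a tuple $\bar a$ in a structure $X$, a \emph{solution over $\bar a$} is an assignment $s\colon V\to X$ that satisfies $\Delta$ and sends $\bar x$ to $\bar a$.

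Let $\sim$ be the equivalence relation on $V$ generated by the equalities in $\Delta$. Let $U$ be the set of those classes that contain no $x_i$. For $v\in V$, let $\hat v$ be the class of $v$ if this class is in $U$, and otherwise the first $x_i$ with $v\sim x_i$.

Suppose $\Delta$ has a solution over $\bar a$. We define a structure $X[\bar a,\Delta]$ on the set $X\sqcup U$. Let $\iota\colon V\to X\sqcup U$ send $v$ to $\hat v$ if $\hat v\in U$, and to $a_i$ if $\hat v=x_i$. Each symbol $R$ is interpreted as
\[
R^X\cup\{\iota(\bar v)\mid R(\bar v)\in\Delta\}.
\]
Then $\iota$ is a solution over $\bar a$ in $X[\bar a,\Delta]$.

\begin{lemma}\label{l:retract}
For every solution $s$ over $\bar a$ in $X$, there is a homomorphism $X[\bar a,\Delta]\to X$ that is the identity on $X$ and carries $\iota$ to $s$. In particular, $X$ is an induced substructure and a retract of $X[\bar a,\Delta]$.
\end{lemma}
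\begin{proof}
Send the class of $v$ to $s(v)$. This is well defined because $s$ satisfies the equalities in $\Delta$. It gives a homomorphism because $s$ satisfies the other atoms.
\end{proof}

\subsection{Construction of covers}

\begin{definition}\label{d:ext}
Let $\kappa$ be an infinite cardinal. A structure $X$ is \emph{$\kappa$-extendable} if the following holds. Whenever a diagram $\Delta$ of size at most $\kappa$ has a solution over $\bar a$ in $X$, there are a solution $s$ over $\bar a$ in $X$ and a homomorphism $r\colon X\to X[\bar a,\Delta]$ with $r\circ s=\iota$.
\end{definition}

The condition becomes stronger as $\kappa$ grows.

\begin{proposition}\label{p:cover}
For every structure $A$ and infinite cardinal $\kappa$, there is a $\kappa$-extendable structure $A^*$ that has $A$ as a retract.
\end{proposition}
\begin{proof}
Fix a set of representatives, up to renaming, of the diagrams of size at most $\kappa$. Put $A_0=A$. Let $A_{n+1}$ be the union of the structures $A_n[\bar a,\Delta]$, over all representatives $\Delta$ and all $\bar a$ over which $\Delta$ has a solution in $A_n$. The sets of new points are taken to be pairwise disjoint. By Lemma~\ref{l:retract}, applied to each member of the union, $A_{n+1}$ retracts onto $A_n$. Applied to all members but one, it shows that $A_{n+1}$ retracts onto each $A_n[\bar a,\Delta]$.

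Let $A^*=\bigcup_nA_n$. Composing retractions shows that every $A_n$ is a retract of $A^*$.

Suppose $\Delta$ has a solution over $\bar a$ in $A^*$, and choose $n$ such that $\bar a$ lies in $A_n$. Retracting gives a solution over $\bar a$ in $A_n$. So $A_n[\bar a,\Delta]$ is part of $A_{n+1}$, and we let $s$ be its adjoined solution. The composite
\[
A^*\longrightarrow A_{n+1}\longrightarrow A_n[\bar a,\Delta]\longrightarrow A^*[\bar a,\Delta]
\]
of two retractions and the natural inclusion carries $s$ to $\iota$.
\end{proof}

We call $A^*$ a \emph{$\kappa$-extendable cover} of $A$. Extendability will be used only through the following consequence.

\begin{lemma}\label{l:generic}
Let $X$ be $\kappa$-extendable, and let $\Delta$ be a diagram of size at most $\kappa$ with a solution over $\bar a$ in $X$. Let $N$ be a set of existential positive formulas with free variables in $V$. The following are equivalent:
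\begin{enumerate}[label=(\roman*)]
\item Some solution over $\bar a$ in $X$ falsifies every member of $N$.
\item In $X[\bar a,\Delta]$, the assignment $\iota$ falsifies every member of $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{l:retract}, a member of $N$ that is true at $\iota$ is true at every solution in $X$. So (i) implies (ii). Conversely, take $s$ and $r$ as in Definition~\ref{d:ext}. A member of $N$ that is true at $s$ is true at $r\circ s=\iota$.
\end{proof}

\section{Homomorphism preservation theorems}\label{s:hpt}

\subsection{Elimination and separation}

\begin{definition}
Let $\Phi$ be a set of primitive formulas whose free variables are among those of $\phi$. We say that $\phi$ \emph{reduces to} $\Phi$ if, for some $\kappa$, it is equivalent on $\kappa$-extendable structures to a Boolean combination of members of $\Phi$.
\end{definition}

Our main technical result is the following. Its proof is given in Section~\ref{s:proof}.

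\begin{theorem}[Elimination]\label{t:elim}
Every formula $\phi$ of $\Linf$ reduces to a set $\Phi$ of primitive formulas of rank at most $\qr(\phi)$.

If $\phi$ has width at most $k$ and alternation depth at most $d$, with $d\geq1$, then the members of $\Phi$ can also be taken of width at most $dk$. If moreover $\phi$ is a sentence, this bound improves to $k\cdot\max(1,d-1)$.
\end{theorem}

We deduce a separation theorem, in which $\phi$ itself need not be preserved under homomorphisms. A class $\K$ is \emph{closed under homomorphisms} if $A\in\K$ and $A\to B$ imply $B\in\K$.

\begin{theorem}\label{t:sep}
Let $\K$ and $\K'$ be classes closed under homomorphisms, and let $\phi$ be a sentence with $\K\subseteq\Mod(\phi)\subseteq\K'$. Then there is an existential positive sentence $\psi$ with
\[
\K\subseteq\Mod(\psi)\subseteq\K'.
\]
If $\phi$ reduces to $\Phi$, then $\psi$ can be taken to be a disjunction of conjunctions of members of $\Phi$.
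\end{theorem}
\begin{proof}
By Theorem~\ref{t:elim}, it suffices to prove the last assertion. Let $\kappa$ witness the reduction, and let $(-)^*$ denote $\kappa$-extendable covers. Write $\Phi(A)$ for the set of members of $\Phi$ that are true in $A$. Put
\[
\psi=\bigvee\Big\{\bigwedge\Phi(A)\;\Big|\;A\in\K\Big\}.
\]
The disjunction ranges over a set, since each $\Phi(A)$ is a subset of $\Phi$. Clearly $\psi$ holds throughout $\K$.

Suppose $B\models\psi$, and choose $A\in\K$ with $\Phi(A)\subseteq\Phi(B)$. The members of $\Phi$ are primitive, so $\Phi(A\times B)=\Phi(A)$. A structure is homomorphically equivalent to its cover. Hence
\[
\Phi(A^*)=\Phi\big((A\times B)^*\big),
\]
and these two covers agree on $\phi$. Now $A\to A^*$, so $A^*\in\K$ and $A^*\models\phi$. Therefore $(A\times B)^*$ satisfies $\phi$ and belongs to $\K'$. Since $(A\times B)^*\to A\times B\to B$, we get $B\in\K'$.
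\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} and Corollary~\ref{c:main}]
Apply Theorem~\ref{t:sep} with $\K=\K'=\Mod(\phi)$ and the set $\Phi$ of Theorem~\ref{t:elim}. Conjunctions and disjunctions of sentences respect the bounds on rank and width. The corollary follows by Example~\ref{e:datalog}.
\end{proof}

\subsection{Pathwidth and local consistency}
For transitive closure logic, the conclusion can be expressed in terms of pathwidth, the resource associated with linear Datalog \cite{Dalmau}.

The \emph{graph} of a primitive formula has as vertices its variables, after the bound ones have been renamed apart. Two variables are adjacent if they occur in a common atom. The \emph{pathwidth} of the formula is the supremum of the pathwidths of the finite subgraphs of this graph. A \emph{conjunctive query} is a finite primitive sentence.

\begin{theorem}\label{t:tc}
Let $\phi$ be a sentence of $\TC$ that is preserved under homomorphisms. For some finite $w$, the sentence $\phi$ is equivalent to a disjunction of conjunctions of primitive sentences of pathwidth at most $w$. Over finite structures, it is equivalent to a disjunction of conjunctions of conjunctive queries of pathwidth at most $w$.
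\end{theorem}

The proof is in Section~\ref{ss:tc}.

Separation also applies to promise constraint satisfaction. Write $A\to_\ell B$ if every existential positive sentence of width at most $\ell$ that is true in $A$ is true in $B$. On finite structures, this is the relation decided by the existential $\ell$-pebble game \cite{KV}. The conclusion below says that the promise problem $(S,T)$ has bounded width in the sense of \cite{AD}.

\begin{corollary}
Let $S$ and $T$ be structures, and let $\phi$ be a sentence with $k$ variables and alternation depth at most $d$. Suppose that, for all finite or infinite $A$, the sentence $\phi$ is false in $A$ when $A\to S$ and true in $A$ when $A\not\to T$. Then $A\to_\ell S$ implies $A\to T$, where $\ell=k\cdot\max(1,d-1)$.
\end{corollary}
\begin{proof}
Take $\K=\{A\mid A\not\to T\}$ and $\K'=\{A\mid A\not\to S\}$. Theorems~\ref{t:elim} and~\ref{t:sep} give a separating sentence $\psi$ of width at most $\ell$. It is false in $S$, because $S\notin\K'$. If $A\to_\ell S$ then it is false in $A$, and so $A\notin\K$.
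\end{proof}

\section{The limits of extendability}\label{s:limit}

One might hope that extendable covers agree on all $k$-variable sentences once they agree on the existential positive sentences with sufficiently many variables. This fails already for $k=4$.

\begin{proposition}\label{p:limit}
For every $n\geq2$ there are finite structures $A,B$ and a first-order $\Sigma_{2n}$ sentence $\theta$ of width $4$ with the following properties:
\begin{enumerate}[label=(\roman*)]
\item $A$ and $B$ agree on all sentences of width less than $n$.
\item $\theta$ is true in every extendable cover of $A$ and false in every extendable cover of $B$.
\end{enumerate}
Consequently, the width in Theorem~\ref{t:elim} must grow linearly with $d$, even for $k=4$.
\end{proposition}
\begin{proof}
We use binary symbols $E$, $H$ and $T$. Think of $H$ and $T$ as giving the head and the tail of a list. Put $\alpha_0=\top$ and
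\[
\alpha_{j+1}(y,z)=\exists u\,\big(H(z,u)\wedge E(y,u)\big)\wedge\exists u\,\big(T(z,u)\wedge\alpha_j(y,u)\big).
\]
For $0\leq j\leq n$, let
\[
\gamma_j(h,z)=\exists y_{j+1}\cdots\exists y_n\Big(\bigwedge_{j<i\leq n}\big(H(h,y_i)\wedge\alpha_j(y_i,z)\big)\wedge\bigwedge_{j<i<i'\leq n}E(y_{i'},y_i)\Big).
\]
Consider the diagram $\Delta=\{H(z',y),\,T(z',z),\,T(h,z')\}$ over $(h,y,z)$. Define $\theta_n=\top$ and
\[
\theta_j(h,z)=\exists y\,\Big(H(h,y)\wedge\alpha_j(y,z)\wedge\neg\exists z'\big(\textstyle\bigwedge\Delta\wedge\neg\theta_{j+1}(h,z')\big)\Big).
\]
Then $\theta_j$ is a $\Sigma_{2(n-j)}$ formula of width at most $4$.

Let $X$ be extendable. We claim that $\theta_j$ and $\gamma_j$ agree on all pairs $(h,z)$ satisfying $T(h,h)$ and $T(h,z)$. The proof is by downward induction, the case $j=n$ being trivial.

Fix such a pair and an element $y$ with $H(h,y)$. Then $z'=h$ is a solution of $\Delta$. Every solution satisfies $T(h,z')$, so the induction hypothesis applies to it. By Lemma~\ref{l:generic}, the last conjunct in $\theta_j$ holds exactly when $\gamma_{j+1}(h,z')$ holds for the new point $z'$ of $X[(h,y,z),\Delta]$.

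In that structure, the only $H$-successor of $z'$ is $y$ and its only $T$-successor is $z$. All $H$-successors of $h$ lie in the retract $X$. So $\gamma_{j+1}(h,z')$ says that $X$ contains $H$-successors $y_{j+2},\dots,y_n$ of $h$ satisfying $E(y_i,y)$, $\alpha_j(y_i,z)$ and $E(y_{i'},y_i)$ for $i<i'$. Adding the first two conjuncts of $\theta_j$ and quantifying over $y$ gives $\gamma_j(h,z)$. This proves the claim.

It follows that $\theta=\exists h\,(T(h,h)\wedge\theta_0(h,h))$ is equivalent on extendable structures to the conjunctive query $\gamma=\exists h\,(T(h,h)\wedge\gamma_0(h,h))$.

Let $K_m^+$ be the loopless complete $E$-graph on $m$ vertices, together with a point $h$ that has a $T$-loop and an $H$-edge to each of these vertices. Then $\gamma$ holds in $K_m^+$, or equivalently in its covers, exactly when $m\geq n$. Take $A=K_n^+$ and $B=K_{n-1}^+$. This gives (ii). For (i), note that with fewer than $n$ pebbles Duplicator wins by matching $h$ with $h$ and respecting equalities.

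Finally, (i) implies that the covers of $A$ and $B$ agree on all primitive sentences of width less than $n$. So $\theta$ does not reduce to a set of such sentences.
\end{proof}

The proposition concerns elimination. It does not show that the number of variables in Theorem~\ref{t:main} must depend on $d$.

\section{Proof of Theorem~\ref{t:elim}}\label{s:proof}

\subsection{Residual formulas}
Lemma~\ref{l:generic} refers to truth in $X[\bar a,\Delta]$. We first express this inside $X$, by a reduction of Feferman--Vaught type. The tuple $\bar a$ has to remain available throughout the translated formula, and this is the only source of additional variables.

\begin{lemma}\label{l:residual}
Let $\Delta$ be a diagram over $\bar x=(x_1,\dots,x_m)$, and let $\psi$ be a primitive formula with free variables in $V$. There is an existential positive formula $\psi^\Delta(\bar x)$ such that
\[
X[\bar a,\Delta]\models\psi[\iota]\iff X\models\psi^\Delta(\bar a)
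\]
whenever $\Delta$ has a solution over $\bar a$ in $X$. It satisfies
\[
\qr(\psi^\Delta)\leq\qr(\psi)\quad\text{and}\quad\wid(\psi^\Delta)\leq\wid(\psi)+m.
\]
If $\psi$ is atomic, then $\wid(\psi^\Delta)\leq m$.
\end{lemma}
\begin{proof}
Rename the bound variables of $\psi$ so that they are distinct and lie outside $V$. Let $\xi$ be a subformula of $\psi$, and let $\pi$ be a partial map from its free variables to $U\sqcup\{x_1,\dots,x_m\}$. We call the variables in the domain of $\pi$ \emph{placed}.

We define a formula $\xi^\pi$ whose free variables are among $\bar x$ and the unplaced free variables of $\xi$. It will have the following property. Give $\bar x$ the values $\bar a$, give the unplaced variables any values in $X$, and give the placed variables the values indicated by $\pi$. Then $\xi$ holds in $X[\bar a,\Delta]$ if, and only if, $\xi^\pi$ holds in $X$.

For a free variable $v$ of $\xi$, write $v^\pi$ for $\pi(v)$ if $v$ is placed, and for $v$ otherwise. Let each of $t,t'$ be a variable or an element of $U$. We write $[t=t']$ for the atom $t=t'$ if both are variables, for $\top$ if they are the same element of $U$, and for $\bot$ in all other cases. The definition is as follows.
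\begin{itemize}[leftmargin=1.5em]
\item If $\xi$ is $v=v'$, then $\xi^\pi$ is $[v^\pi=v'^\pi]$.
\item If $\xi$ is $R(v_1,\dots,v_n)$ and no $v_j^\pi$ lies in $U$, then $\xi^\pi$ is $R(v_1^\pi,\dots,v_n^\pi)$.
\item If $\xi$ is $R(v_1,\dots,v_n)$ and some $v_j^\pi$ lies in $U$, then $\xi^\pi$ is
\[
\bigvee_{R(w_1,\dots,w_n)\in\Delta}\ \bigwedge_{j=1}^n\,[v_j^\pi=\hat w_j].
\]
\item The translation commutes with conjunctions.
\item If $\xi$ is $\exists y\,\zeta$, then $\xi^\pi$ is $\exists y\,\zeta^\pi\vee\bigvee_{u\in U}\zeta^{\pi[y\mapsto u]}$.
\end{itemize}
In the last two clauses, placements are restricted to the free variables of the subformula at hand.

The required property follows by induction. The second clause is correct because $X$ is an induced substructure. The third is correct because every related tuple containing a new point comes from $\Delta$. The last clause distinguishes between witnesses in $X$ and witnesses in $U$.

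Let $\psi^\Delta=\psi^\pi$, where $\pi$ places each free variable $v$ of $\psi$ at $\hat v$. No clause increases the rank. The free variables of any subformula of $\psi^\Delta$ are among $\bar x$ and those of a single subformula of $\psi$, which gives the bound on width. If $\psi$ is atomic, then only variables from $\bar x$ occur in $\psi^\Delta$.
\end{proof}

\subsection{Eliminating an existential block}

\begin{lemma}\label{l:block}
Let $\phi$ have $m$ free variables and be built by $\bigwedge$, $\bigvee$ and $\exists$ from leaves $\theta_i$. Suppose that each $\theta_i$ reduces to a set $\Phi_i$ of formulas of rank at most $\qr(\theta_i)$. Then $\phi$ reduces to a set $\Phi$ of formulas of rank at most $\qr(\phi)$. Moreover:
\begin{enumerate}[label=(\alph*)]
\item If the members of all $\Phi_i$ have width at most $w$, then those of $\Phi$ have width at most $\max(\wid(\phi),w+m)$.
\item If the members of all $\Phi_i$ are atomic, then those of $\Phi$ have width at most $\wid(\phi)$.
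\end{enumerate}
\end{lemma}
\begin{proof}
A Boolean combination of members of $\Phi_i$ can be written as a disjunction of conjunctions of members of $\Phi_i$ and their negations, with one disjunct for each satisfying truth assignment. Substitute these normal forms for the leaves $\theta_i$, obtaining a formula $\phi'$. The leaves form a set, so $\phi'$ is equivalent to $\phi$ on $\kappa$-extendable structures for all large $\kappa$. The rank of $\phi'$ is at most $\qr(\phi)$. Its width is at most $\max(\wid(\phi),w)$ in case (a), and at most $\wid(\phi)$ in case (b).

Now regard $\phi'$ as built by $\bigwedge$, $\bigvee$ and $\exists$ from two kinds of leaves: atoms, and negations of primitive formulas. By Lemma~\ref{l:sel}, it is the disjunction of its selections.

Fix a selection $\chi$ and rename its bound variables apart. Let $\bar x$ list the free variables of $\phi$. Let $V$ consist of $\bar x$ and the variables of $\chi$ that are bound outside the negative leaves. Let $\Delta$ be the set of atomic leaves of $\chi$, and let $N$ be the set of all $\psi$ such that $\neg\psi$ is a leaf. Only conjunctions and existential quantifiers occur above the leaves. Hence $X\models\chi(\bar a)$ if, and only if, some solution of $\Delta$ over $\bar a$ falsifies every member of $N$.

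Let $\chi^+$ result from $\chi$ by replacing each negative leaf with $\top$. This primitive formula says that $\Delta$ has a solution. By Lemmas~\ref{l:generic} and~\ref{l:residual}, the equivalence
\begin{equation}\label{eq:elim}
\chi(\bar x)\ \longleftrightarrow\ \chi^+(\bar x)\wedge\bigwedge_{\psi\in N}\neg\psi^\Delta(\bar x)
\end{equation}
holds in every $\kappa$-extendable structure with $\kappa\geq|V|$. The selections form a set, so a single $\kappa$ serves for all of them.

Let $\Phi$ consist of the formulas $\chi^+$ and the selections of the formulas $\psi^\Delta$, for all $\chi$ and all $\psi\in N$. By \eqref{eq:elim} and Lemma~\ref{l:sel}, $\phi$ reduces to $\Phi$. The rank and width of $\chi^+$ are at most those of $\phi'$. The bounds for the other members of $\Phi$ come from Lemma~\ref{l:residual}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:elim}]
An atomic formula reduces to itself. If each formula in a set has a reduction, then a Boolean combination of these formulas reduces to the union of the corresponding sets. Lemma~\ref{l:block} deals with $\exists y\,\theta$. The first assertion follows by induction on formulas.

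For the second, it suffices to treat $\Sigma_d$ formulas $\phi$ of width at most $k$. We use induction on $d$, maintaining the bound on rank throughout. If $d=1$, the leaves of $\phi$ are quantifier-free and reduce to their atoms. So Lemma~\ref{l:block}(b) gives width at most $k$.

If $d\geq2$, the leaves lie in $\Sigma_{d-1}\cup\Pi_{d-1}$ and reduce to formulas of width at most $(d-1)k$. Lemma~\ref{l:block}(a) gives width at most $(d-1)k+m$, where $m$ is the number of free variables of $\phi$. In general $m\leq k$, and for a sentence $m=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:tc}}\label{ss:tc}
We show by induction that every formula $\phi(\bar x)$ of $\TC$ reduces to a set of primitive formulas of bounded pathwidth. Atoms and Boolean connectives present no difficulty. For the other cases we inspect the set $\Phi$ constructed in Lemma~\ref{l:block}.

Suppose $\phi$ is obtained by applying the transitive closure operator to $\theta(\bar z,\bar z',\bar x)$, and that $\theta$ reduces to formulas of pathwidth at most $w$. Unfold $\phi$ as in Example~\ref{e:datalog}. A selection $\chi$ describes a path $\bar z_0,\dots,\bar z_n$ whose endpoints are equated with variables in $\bar x$.

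Apart from these equalities, the graph of $\chi^+$ is a union of graphs of formulas of pathwidth at most $w$. Each of them belongs to some step $i$, and meets the others only in $\bar z_i\bar z_{i+1}\bar x$. A finite subgraph involves finitely many of these graphs. Take a path decomposition of each finite part, add $\bar z_i\bar z_{i+1}\bar x$ to all its bags, and concatenate in order of $i$. Including one bag $\bar z_i\bar z_{i+1}\bar x$ for each step also covers the equalities. Thus $\chi^+$ has pathwidth at most $w+2|\bar z|+|\bar x|$.

Next consider a selection of $\psi^\Delta$. By the clauses in Lemma~\ref{l:residual}, deleting $\bar x$ from its graph leaves a subgraph of the graph of $\psi$. So its pathwidth is at most $w+|\bar x|$. The case $\phi=\exists y\,\theta$ is the same, with a single step and with $y\bar x$ added to the bags. This completes the induction.

The first assertion now follows from Theorem~\ref{t:sep}. For the second, let $B$ be finite. The product space $B^V$ is compact, so a diagram has a solution in $B$ as soon as each of its finite subsets has one. Hence, over finite structures, a primitive sentence is the conjunction of the conjunctive queries given by the finite sets of its atoms. These have no greater pathwidth. \qed

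\section{Relativisation to finite structures}\label{s:finite}

The covers of Section~\ref{s:covers} are infinite. At the level $\Pi_3$ they can be replaced by finitely many disjoint copies of a product, together with a random blow-up that controls negated atoms.

Fix a finite vocabulary and $k\geq1$. All formulas in this section use only the variables $x_1,\dots,x_k$, and an \emph{assignment} is a partial map on these variables. Two assignments with the same domain have the same \emph{atomic type} if they satisfy the same atomic formulas, including equalities.

\subsection{Lifting assignments}
The following is a variant of the standard probabilistic argument for extension axioms \cite{Fagin}. For the removal of negated atoms, compare \cite{FV}.

\begin{lemma}\label{l:lift}
For every finite structure $M$ there are a finite structure $\widehat M$ and a retraction $p\colon\widehat M\to M$ with the following property. Let $u$ be an assignment with domain $D$ in any structure. Let $s\colon D\to M$ satisfy every atomic formula that is true at $u$, and let $x\in D$. Suppose $\hat s\colon D\setminus\{x\}\to\widehat M$ lies over $s$ and has the same atomic type as the restriction of $u$. Then $\hat s$ extends to an assignment on $D$ that lies over $s$ and has the same atomic type as $u$.
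\end{lemma}
\begin{proof}
Take $M\times\{1,\dots,n\}$ as the universe, with $p$ the projection. Only tuples lying over related tuples of $M$ may be related. Include all such tuples inside $M\times\{1\}$, so that $p$ is a retraction. Include each of the others independently with probability $1/2$.

Consider one instance of the property. If $u(x)=u(y)$ for some $y\neq x$, put $\hat s(x)=\hat s(y)$. Otherwise there are at least $n-k$ candidates $(s(x),i)$ with $i\neq1$ outside the image of $\hat s$.

The success of a candidate depends on at most $c$ tuples containing it, where $c$ depends only on $k$ and the vocabulary. By the assumption on $s$, those that must be present lie over related tuples of $M$. So each candidate succeeds with probability at least $2^{-c}$, independently of the other candidates.

Up to the atomic type of $u$ there are $O(n^{k-1})$ instances, and each fails with probability at most $(1-2^{-c})^{n-k}$. For large $n$, some outcome satisfies all of them.
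\end{proof}

\subsection{Proof of Theorem~\ref{t:finite}}
For assignments with the same domain, write $(A,s)\Rrightarrow(B,t)$ if every existential positive formula that is true at $s$ is true at $t$. This relation passes to restrictions. Further, given a variable $x$ and $a\in A$, there is $b\in B$ with
\[
(A,s[x\mapsto a])\Rrightarrow(B,t[x\mapsto b]).
\]
Otherwise we could choose a distinguishing formula for each $b$, take the conjunction, and quantify over $x$.

It suffices to prove, for finite $A$ and $B$, that $A\models\phi$ and $A\Rrightarrow B$ imply $B\models\phi$. Indeed, for each finite model $A$ and finite non-model $B$ there is then an existential positive sentence $\psi_{A,B}$ that is true in $A$ and false in $B$. Over finite structures $\phi$ is equivalent to $\bigvee_A\bigwedge_B\psi_{A,B}$, where $A$ and $B$ range over isomorphism types.

So assume $A\models\phi$ and $A\Rrightarrow B$. Let $N$ be the disjoint union of $k$ copies of $C=A\times B$, and let $M=A\sqcup N$. We refer to $A$ and the copies of $C$ as \emph{summands}. Call assignments $s$ in $M$ and $t$ in $N$, with the same domain, \emph{matched} if the following hold:
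\begin{enumerate}[label=(\roman*)]
\item Two variables lie in the same summand under $s$ exactly when they do under $t$.
\item If $s(x)$ lies in a copy of $C$, then $s(x)$ and $t(x)$ are the same element of $C$.
\item Let $s_A$ be the part of $s$ with values in $A$. On its domain, $t$ has the form $(s_A,b)$ with $(A,s_A)\Rrightarrow(B,b)$.
\end{enumerate}
Matched assignments have the same atomic type. There is also a homomorphism $g\colon N\to M$ with $g\circ t=s$. It maps each summand of $N$ that corresponds to a copy of $C$ onto that copy, and projects every other summand onto $A$.

Moreover, any change $s[x\mapsto a]$ can be answered by a change $t[x\mapsto c]$ that keeps the pair matched. First remove $x$ from both domains. If the summand of $a$ is still occupied, use the corresponding summand of $N$. Otherwise use an unoccupied one, which exists because at most $k-1$ variables remain. Then $c$ is determined by (ii), or supplied for (iii) by the extension property of $\Rrightarrow$.

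Put $X=\widehat M$ and $Y=\widehat N$, and write $p$ for both retractions. Consider the pairs $(s,t)$ of assignments in $X$ and $Y$ that have the same atomic type. We single out three families of such pairs:
\begin{itemize}[leftmargin=1.5em]
\item $\F_1$, where $ps=g\circ pt$ for some homomorphism $g\colon N\to M$;
\item $\F_2$, where $ps$ and $pt$ are matched;
\item $\F_3$, where $ps=pt$, regarding $N$ as part of $M$.
\end{itemize}
By the observations above, $\F_3\subseteq\F_2\subseteq\F_1$.

In $\F_1$ and in $\F_3$, any change of $t$ at one variable can be answered by a change of $s$ within the same family. To see this, project the new assignment to $N$, apply $g$ or the inclusion, and lift by Lemma~\ref{l:lift}. In $\F_2$, any change of $s$ can be answered by a change of $t$: project to $M$, restore the matching, and lift. Hence, for each family, the formulas that transfer in the corresponding direction are closed under $\bigwedge$, $\bigvee$ and $\exists$. We apply this three times.
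\begin{enumerate}[leftmargin=2em]
\item Along $\F_1$, all $\Sigma_1$ formulas transfer from $Y$ to $X$.
\item Along $\F_2$, all $\Sigma_1$ formulas transfer from $X$ to $Y$. By (1), they therefore have the same truth value on both sides. So all $\Sigma_2$ formulas transfer from $X$ to $Y$.
\item Along $\F_3$, the $\Sigma_1$ formulas have the same truth value on both sides. So all $\Sigma_2$ formulas transfer from $Y$ to $X$, and by (2) they too have the same truth value. So all $\Sigma_3$ formulas transfer from $Y$ to $X$.
\end{enumerate}

The pair of empty assignments lies in $\F_3$. Thus every $\Pi_3$ sentence that is true in $X$ is true in $Y$. Since $A\to M\to X$, we have $X\models\phi$, and hence $Y\models\phi$. Finally $Y\to N\to B$, so $B\models\phi$. \qed

\end{document}
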